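# Darboux coordinates and reactive flux at transition states of noncanonical Hamiltonian systems: resonances and sharp error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poincaré–Birkhoff normal forms yield reaction rates for noncanonical Hamiltonian systems, such as variational approximations of quantum dynamics. Their construction is formal and excludes resonances. For arbitrary bath frequencies, we construct Darboux coordinates at a rank-1 saddle in which the bath drives the reaction mode only through an exponentially small term. The reactive flux has an expansion in the energy that is free of small divisors and can be computed in the noncanonical variables. Up to exponential factors, its coefficients grow at most like $N^{2N}$, $N^N$ or $(N/\log N)^N$, according as the first resonance has order three, four or higher. All three rates are attained. Without resonances we also determine the exact exponential factor for generic systems. In particular, the flux series generically diverges, although its small divisors cancel.

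## 1. Introduction

The rate of a reaction over a barrier is controlled by the motion near a saddle point of the energy. In transition state theory it is obtained from the flux through a dividing surface attached to a normally hyperbolic invariant sphere [1, 2]. Suppose that the Hamiltonian is in Poincaré–Birkhoff normal form and that there are $n$ bath modes. The flux at energy $\varepsilon$ above the saddle is then

$$\phi(\varepsilon)=(2\pi)^n\,\mathcal V(\varepsilon),\tag{1}$$

where $\mathcal V(\varepsilon)$ is the volume of the bath actions with energy at most $\varepsilon$.

Junginger, Main and Wunner [3] extended this procedure to noncanonical systems by constructing Darboux coordinates together with the normal form. They leave convergence aside and list degenerate and resonant eigenvalues as open extensions. Their argument needs frequencies that are linearly independent over $\mathbb Q$. The pairwise independence assumed in [3] does not exclude resonances, as $(1,\sqrt2,1+\sqrt2)$ shows.

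The accuracy of the normal form is a problem for canonical systems too [2, 4]. For $n=1$ the normal form converges [5]. At an elliptic point with two or more modes it generically diverges, as Krikorian showed [6] by deciding a dichotomy of Pérez-Marco [7]; Fayad gave explicit examples [8]. Remainder estimates for the full normal form [9, 10], including recent ones at saddles [11], depend on the small divisors of the bath. The reduction to the centre manifold has no such divisors [12, 13]. The closest result to ours is that of Iooss and Lombardi [14], who approximate centre manifolds of analytic vector fields with a defect $\exp(-c/r)$ at amplitude $r$, that is, $\exp(-c/\sqrt\varepsilon)$. None of these works decides whether the series for the flux converges.

In this paper we answer that question, remove the nonresonance condition, and bound the error. We show that $\phi\sim\sum_N f_N\varepsilon^{n+N}$ for all frequencies. Its behaviour depends on the order $m\ge3$ of the first bath resonance, with $m=\infty$ if there is none:

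| Resonance order | Bound on $f_N$ | Error after optimal truncation |
|---|---|---|
| $m=3$ | $(bN^2)^N$ | $\exp(-c/\sqrt\varepsilon)$ |
| $m=4$ | $(bN)^N$ | $\exp(-c/\varepsilon)$ |
| $5\le m\le\infty$ | $(bN/\log N)^N$ | $\exp(-c\,\varepsilon^{-1}\log(1/\varepsilon))$ |

The first rate is that of [14]. No Diophantine condition is needed, and each bound on $f_N$ is attained up to the value of $b$. For $m=\infty$ and a generic system we obtain

$$\limsup_{N\to\infty}\ \frac{\log N}{N}\,|f_N|^{1/N}=\frac{a}{\mathrm e\lambda}.\tag{2}$$

Here $\lambda$ is the unstable eigenvalue and $a$ is an explicit measure of the quartic anharmonicity of the bath.

Several ideas come from earlier work. The stationarity of the flux is MacKay's variational principle [15]. That a repeated divisor costs two polynomial degrees was used in [10]. Divergence caused by an action in a denominator appears in [8], and the use of polynomial dependence on parameters is due to [7].

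Section 2 introduces the system and its flux. Section 3 constructs the flux expansion and the Darboux coordinates and estimates them. Section 4 proves that the growth rates are optimal.

## 2. Transition states of noncanonical Hamiltonian systems

### 2.1 Local dynamical equations and their resonances

As in [3], we consider

$$K(x)\,\dot x=-\nabla E(x),\qquad x\in\mathbb R^{2n+2},\quad n\ge2 .$$

The matrix $K$ and the energy $E$ are real analytic. The matrix $K$ is skew-symmetric and invertible, and $\Omega=\sum_{i<j}K_{ij}\,dx_i\wedge dx_j$ is closed. The vector field $X$ thus satisfies $i_X\Omega=dE$.

Let the origin be a fixed point with $E(0)=0$ and eigenvalues $\pm\lambda,\pm i\omega_1,\dots,\pm i\omega_n$, where $\lambda>0$. We assume that the Hessian of $E$ is positive definite on the centre subspace. In a suitable basis $x=(v,u)$, with $v=(v_1,v_2)$ and $u=(q,p)$, the form $\Omega(0)$ is standard and the quadratic part of $E$ is

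$$E_2=\lambda v_1v_2+h(u),\qquad h=\omega\cdot J,\qquad J_j=z_j\bar z_j,\qquad z_j=\frac{q_j+ip_j}{\sqrt2},$$

with all $\omega_j>0$. We write $\Lambda=\operatorname{diag}(\lambda,-\lambda)$, $S=\{u\in\mathbb R^{2n}:h(u)=1\}$ and $|k|=\sum_j|k_j|$. At complex points, $z$ and $\bar z$ are independent variables.

**Definition.** The *resonance order* is

$$m=\min\{|k|:\ k\in\mathbb Z^n,\ |k|\ge3,\ k\cdot\omega=0\}\in\{3,4,\dots,\infty\}.$$

Equal frequencies give $m\le4$. If $m\ge5$, the Birkhoff normal form exists through degree four, and its bath part is $\omega\cdot J+\frac12J\cdot AJ$ with $A$ symmetric. The *twist* is then

$$a=\max\{|(A\kappa)_i|/\omega_i:\ 1\le i\le n,\ \kappa\in\mathbb R^n,\ \kappa\cdot\omega=0,\ |\kappa|=1\}.$$

Writing $k$ as a vector orthogonal to $\omega$ plus a multiple of the first unit vector gives

$$|(Ak)_i|\le\omega_i\,(a|k|+C|k\cdot\omega|).\tag{3}$$

**Definition.** For $N\ge3$, let $\gamma_N$ be $N^2$, $N$ or $N/\log N$ when $m=3$, $m=4$ or $m\ge5$, respectively. For smaller $N$ put $\gamma_N=\gamma_3$. A number $b$ is *admissible* if $b>b_*$, where

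$$b_*=\frac{a}{\mathrm e\lambda\,(1-4/m)}\qquad(5\le m\le\infty).$$

For $m\le4$, $b_*$ is a constant of the system provided by the proof of Theorem 2. We put $\mu_N=b\gamma_N$.

Since the admissible numbers form an open half-line, factors $1+\delta$ with small $\delta$ can be absorbed into $b$. Constants $c$ and $C$ never depend on the order of an expansion.

### 2.2 Relation between the flux and the centre manifold

Consider a graph $v=g(u)$ with $g=O(|u|^2)$. Let $E_g(u)=E(g(u),u)$, and let $D_g\,du$ be the restriction of $\Omega^n/n!$ to the graph. Define, near the origin,

$$\phi_g(\varepsilon)=\int_{E_g\le\varepsilon}D_g\,du,\qquad \mathcal R[g]=X^v(g,u)-Dg\;X^u(g,u).$$

The graph is invariant exactly when the defect $\mathcal R[g]$ vanishes. The centre manifold theorem [16] gives an invariant $C^2$ graph $g_*=O(|u|^2)$. The energy has a nondegenerate minimum on it, and its small level sets are the invariant spheres of transition state theory. By Stokes' theorem, the directional flux is $\phi=\phi_{g_*}$ [1, 2]. It does not depend on the coordinates.

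We need a quantitative form of the principle of [15].

**Lemma 1 (Stationarity of the flux).** *Fix $\delta,C_0>0$ and let $\varepsilon$ be small. Let $g$ be a $C^2$ graph with $|g|\le C_0|u|^2$ and $|Dg|\le C_0|u|$ on $\{h\le(1+\delta)\varepsilon\}$. Let $\rho$ be the maximum of $|\mathcal R[g]|$ on this set. Then*

$$|\phi(\varepsilon)-\phi_g(\varepsilon)|\le C\varepsilon^{n-1}\rho^2 .$$

*Proof.* By energy conservation, an orbit on the centre manifold that starts in $\{h\le(1+\delta/3)\varepsilon\}$ stays in $\{h\le(1+\delta)\varepsilon\}$ for all times. Along it, $\xi=v-g(u)$ is bounded and satisfies

$$\dot\xi=(\Lambda+O(\sqrt\varepsilon))\,\xi+\mathcal R[g].$$

Integrating the unstable component from $+\infty$ and the stable one from $-\infty$ gives $|g_*-g|\le C\rho$ on the smaller set.

Put $g_s=(1-s)g+sg_*$ and $\Gamma(s,u)=(g_s(u),u)$. Then

$$\mathcal R[g_s]=(1-s)\mathcal R[g]+O(|g_*-g|)=O(\rho).$$

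Stokes' theorem on $\{0\le s\le1,\ E\circ\Gamma\le\varepsilon\}$ expresses $\phi-\phi_g$, up to sign, as the integral of $\Gamma^*\Omega^n/n!$ over $\{E\circ\Gamma=\varepsilon\}$. Moreover, $dE\wedge\Omega^n/n!=i_X\Omega^{n+1}/(n+1)!$. Subtracting from $X$ its part tangent to the graph gives

$$\Gamma^*(dE\wedge\Omega^n/n!)=\pm\operatorname{Pf}K\,\det(\mathcal R[g_s],\,g_*-g)\;ds\wedge du .$$

Consequently,

$$|\phi-\phi_g|\le C\rho^2\int_0^1ds\int\delta_{\rm Dirac}(\varepsilon-E_{g_s})\,du .$$

The inner integral is $O(\varepsilon^{n-1})$, because the radial derivative of $E_{g_s}$ is at least $c|u|$. ∎

## 3. Construction of the flux expansion and of the Darboux coordinates

The construction has three steps:

1. The graph of the centre manifold is computed order by order. This already determines the flux series.
2. The growth of its terms is estimated, with the shift of the frequencies included in the linear operator.
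3. One explicit generating function turns the truncated graph into the plane $v=0$.

### 3.1 Recursion in the noncanonical coordinates

Write the formal graph as $\sum_{j\ge2}g_j$ with $g_j$ homogeneous of degree $j$. Let $g^{(M)}$ be its truncation at degree $M$, with $g^{(1)}=0$. Let $L_0$ be the derivative along the linear bath flow. It multiplies $z^\alpha\bar z^{\alpha'}$ by $-ik\cdot\omega$, where $k=\alpha-\alpha'$. The condition $\mathcal R[g^{(M)}]=O(|u|^{M+1})$ is the recursion

$$(\Lambda-L_0)\,g_M=-\big(\mathcal R[g^{(M-1)}]\big)_{\text{degree }M}.\tag{4}$$

Its divisors $\pm\lambda+ik\cdot\omega$ have modulus at least $\lambda$.

**Theorem 1 (Flux expansion without small divisors).** *For all frequencies, $\phi(\varepsilon)\sim\sum_{N\ge0}f_N\varepsilon^{n+N}$ as $\varepsilon\downarrow0$. With $g=g^{(M)}$, the coefficients with $N<M$ are determined by the formal Gaussian expansion*

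$$\int \mathrm e^{-\beta E_g}D_g\,du\ \sim\ \sum_N(n+N)!\,f_N\,\beta^{-n-N}.\tag{5}$$

*Each $f_N$ is a polynomial in the Taylor coefficients of $K$ and $E-E_2$, of degree at most $2N$ in the latter. The only denominators are powers of $\omega_j$ and $\pm\lambda+ik\cdot\omega$. If $k\cdot\omega\neq0$ for $0<|k|\le2N+2$, then $f_0,\dots,f_N$ agree with the coefficients obtained from (1).*

*Proof.* Put $u=sw$ with $w\in S$, so that $du=s^{2n-1}ds\,d\sigma(w)$. Let $t(r,w)=r+O(r^2)$ solve $E_g(tw)=r^2$. Then

$$\phi_g(r^2)=\int_Sd\sigma(w)\int_0^{t(r,w)}D_g(sw)\,s^{2n-1}ds.\tag{6}$$

For a polynomial graph this is holomorphic in $r$. It is even, because $t(-r,w)=-t(r,-w)$. Hence $\phi_g(\varepsilon)/\varepsilon^n$ is holomorphic at zero.

Lemma 1 gives $\phi-\phi_{g^{(M)}}=O(\varepsilon^{n+M})$, which proves the expansion. Its Laplace transform is (5), and the polynomial structure follows from (4) and (5). Replacing $(K(x),E(x))$ by $(K(sx),s^{-2}E(sx))$ multiplies $f_N$ by $s^{2N}$. This gives the degree bound.

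For the last assertion, use Birkhoff coordinates through degree $2N+2$ and apply Lemma 1 to $g=0$. The result is $\phi=(2\pi)^n\mathcal V+O(\varepsilon^{n+N+1/2})$. ∎

The same polynomials define $f_N$ for complex energies with quadratic part $E_2$.

### 3.2 Growth of the terms

For the estimates we pass to *prepared coordinates*. First apply an analytic Darboux chart $\chi$ tangent to the identity, given by Moser's method [17]. It depends only on $K$. Then apply Birkhoff's Lie transforms through degree $m-1$, so that

$$E=B(v_1v_2,J)+O(|(v,u)|^m)\tag{7}$$

with a polynomial $B$. This is possible by the definition of $m$. In particular, a resonance of order two cannot affect cubic terms. If $m=\infty$, we replace $m$ throughout the estimates by a finite number so large that $b$ remains admissible.

**Theorem 2 (Growth of the centre manifold).** *Let $b$ be admissible. In prepared coordinates, for every $r\ge0$,*

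$$\max_S|D^rg_M|\le C_r\,\mu_M^{M/2}.\tag{8}$$

*For large $M$, at all points $u=tw$ with $w\in S$, $t\in\mathbb C$ and $\mu_M|t|^2\le1$,*

$$|g^{(M)}|\le C|t|^2,\qquad|Dg^{(M)}|\le C|t|,\qquad|D^rg^{(M)}|\le C_r,\tag{9}$$

$$|\mathcal R[g^{(M)}]|\le C|t|^2\,(\mu_M|t|^2)^{(M-1)/2}.\tag{10}$$

*For $m\ge5$, the constants are uniform over bounded sets of complex holomorphic energies on a fixed ball with the same $E_2$ and $A$.*

*Proof.* **Auxiliary equation.** Put $\nu(J)=\partial_JB(0,J)$. It equals $\omega$ for $m\le4$ and $\omega+AJ+O(J^2)$ for $m\ge5$. The dynamical equations are

$$\dot v=\Lambda v+F(v,u),\qquad\dot u=\mathcal N(J)u+Y(v,u),$$

where $\mathcal N(J)$ multiplies $z_i$ by $-i\nu_i(J)$ and $\bar z_i$ by $i\nu_i(J)$. Each monomial of $F$ and $Y$ either contains $v$ and has degree at least two, or has degree at least $m-1$. The actions obey $\dot J_i=T_i:=\bar z_iY_{z_i}+z_iY_{\bar z_i}$.

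Treat the actions as independent variables $y\in\mathbb C^n$, and seek a formal series $G(y,u)$ with

$$\big(\mathcal N(y)u\cdot\partial_u-\Lambda\big)G=F(G,u)-\partial_uG\;Y(G,u)-\partial_yG\;T(G,u).\tag{11}$$

On the terms containing $z^\alpha\bar z^{\alpha'}$, the operator on the left is multiplication by $\mp\lambda-ik\cdot\nu(y)$. It is therefore formally invertible. For $G=O(|u|^{m-1})$, the terms of a given $u$-degree on the right involve only lower $u$-degrees of $G$. So (11) has a unique solution of this order. By the chain rule, $G(J(u),u)$ is the formal graph.

Give $y$ weight two and $u$ weight one. No operation in (11) lowers the weight. We may therefore truncate at weight $M$ and at $u$-degree $j\le M$. The truncated solution is reached from zero by finitely many iterations of (11).

**Estimate of the iteration.** Fix $\delta>0$ and a vector $W\in(0,\infty)^n$ with $\omega\cdot W\le1+\delta$. We use the submultiplicative norm

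$$\Big\|\sum c_{l\alpha\alpha'}y^lz^\alpha\bar z^{\alpha'}\Big\|=\sum|c_{l\alpha\alpha'}|\,\varsigma^{|l|}R^{|\alpha|+|\alpha'|}\,W^{l+(\alpha+\alpha')/2}.$$

For $m\le4$, the series $G$ does not depend on $y$, and the inverse of the left side of (11) has norm at most $1/\lambda$. For $m\ge5$ choose

$$\varsigma=\frac1{\theta\,(j+j_0)},\qquad\theta=\frac{(1+\delta)^2(a+\delta)}{\lambda}.$$

Only modes with $|k|\le j$ occur. By (3),

$$\|k\cdot(\nu(y)-\omega)\|\le\varsigma(1+\delta)(aj+C|k\cdot\omega|)+Cj\varsigma^2\le\Big(\frac1{1+\delta}+C\varsigma\Big)|\lambda+ik\cdot\omega| .$$

For a large fixed $j_0$, a Neumann series thus bounds the inverse independently of $j$ and $M$.

Suppose that $\|G\|\le C_1R^{m-1}$ and $C_1R\le1$, with $R$ small. Then

$$\|F\|+\|Y\|\le CR^{m-1},\qquad\|T\|\le CR^m,$$

$$\|\partial_uG\|\le CM\|G\|/R,\qquad\|\partial_yG\|\le CM\|G\|/\varsigma\le CM^2\|G\|,$$

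where $C$ does not depend on $C_1$. The next iterate has norm at most

$$C'R^{m-1}\big(1+C_1MR^{m-2}+C_1M^2R^m\big),$$

and the last term is absent for $m\le4$. Take $C_1=3C'$ and

$$R=cM^{-1/(m-2)}\quad(m\le4),\qquad R=cM^{-2/m}\quad(m\ge5),$$

with $c$ small. The bound $\|G\|\le C_1R^{m-1}\le1$ is then preserved, so it holds for the truncated solution.

**The terms of degree $M$.** Let $|\cdot|_W$ be the above norm with $\varsigma=R=1$. Substituting $y=J(u)$ does not increase it. For $m\le4$ we get $|g_M|_W\le R^{-M}\le(C\gamma_M)^{M/2}$, and this fixes $b_*$.

For $m\ge5$, the part of $G$ with $u$-degree $j$ and weight $M$ has $y$-degree $(M-j)/2$. Hence

$$|g_M|_W\le\sum_{j\le M}\big(\theta(j+j_0)\big)^{(M-j)/2}\big(M^{2/m}/c\big)^j .$$

Put $\tau=(j+j_0)\log M/M$. The logarithm of the $j$-th term, minus $\frac M2\log(\theta M/\log M)$, equals

$$\frac{M-j}2\log\tau-\frac j2\Big(1-\frac4m-o(1)\Big)\log M .$$

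Since $\tau\log(1/\tau)\le1$, we have $-j\log\tau\le M/\log M$. The expression is therefore at most

$$\frac M2\Big[\log\tau-\Big(1-\frac4m-o(1)\Big)\tau\Big]+o(M)\le-\frac M2\log\Big(\mathrm e\Big(1-\frac4m\Big)\Big)+o(M),$$

uniformly in $j$. This gives

$$|g_M|_W^{2/M}\le(1+o(1))\,\frac{\theta M}{\mathrm e(1-4/m)\log M}.$$

Finitely many of the polydiscs $|z_i|^2<W_i$ cover $S$. Derivatives cost only powers of $M$, and $\delta$ is arbitrary. This proves (8).

**Summation.** Apply (8) with an admissible $b_1<b$. If $\mu_M|t|^2\le1$ and $j\le M$, then $b_1\gamma_j|t|^2\le b_1/b$. With $r'=\max(r,2)$, it follows for $j\ge r'$ that

$$|D^rg_j(tw)|\le C_r|t|^{r'-r}(b_1\gamma_j)^{r'/2}(b_1/b)^{(j-r')/2}.$$

Summing over $j$ proves (9). The function $t\mapsto\mathcal R[g^{(M)}](tw)$ is holomorphic, is bounded by $C|t|^2$, and vanishes to order $M+1$. Schwarz's lemma gives (10).

The proof used only $E_2$, $A$ and bounds for the functions in (7) on a fixed ball. For a bounded set of energies, the finitely many preparatory Lie transforms are uniformly bounded on a smaller ball. This gives the uniformity. ∎

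### 3.3 Darboux coordinates at arbitrary resonances

**Theorem 3 (Normal form with remainder).** *Let $b$ be admissible and $M$ large. There are real analytic Darboux coordinates on the region $\mu_M(h(u)+|v|^2)<1$ in which*

$$E=\widehat E_M(u)+\lambda v_1v_2+v\cdot r_M(u)+O\big(|v|^2(|u|+|v|)\big),$$

$$\widehat E_M=h+O(|u|^3),\qquad|r_M(u)|\le C\,\big(\mu_Mh(u)\big)^{(M+1)/2}.$$

*All constants are independent of $M$.*

*Proof.* Work in prepared coordinates, and use Theorem 2 with a slightly smaller $b$. Write $g^{(M)}=(g_+,g_-)$. Let $\Psi$ be the flow from $s=0$ to $s=1$ of the Hamiltonian

$$\mathcal W_s=\frac{v_2\,g_+-v_1\,g_-}{1+s^2\{g_+,g_-\}} .$$

By (9), its vector field is $O(|(v,u)|^2)$, with first derivative $O(|(v,u)|)$ and higher derivatives bounded uniformly in $M$. Thus $\Psi$ exists on the stated region, is symplectic and tangent to the identity, and has uniformly bounded derivatives.

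Put $\Phi_1=v_1-sg_+$ and $\Phi_2=v_2-sg_-$. Then

$$\mathcal W_s=\frac{g_+\Phi_2-g_-\Phi_1}{\{\Phi_1,\Phi_2\}} .$$

It follows that $\partial_s\Phi_i+\{\Phi_i,\mathcal W_s\}=0$ wherever $\Phi_1=\Phi_2=0$. Hence $\Psi$ maps $\{v=0\}$ into the graph of $g^{(M)}$.

Taylor expansion of $E\circ\Psi$ in $v$ gives the stated form. Up to a rotation, $r_M$ is the $v$-component of the transformed vector field on $\{v=0\}$. On the graph, $X$ is a tangent vector plus $(\mathcal R[g^{(M)}],0)$. The bound on $r_M$ therefore follows from (10). ∎

For $h(u)\le\varepsilon$ and $\mu_M\varepsilon\approx1/\mathrm e$, the term $r_M$ is exponentially small, at the rates listed in Section 1.

### 3.4 Error of the flux and of the thermal rate

Fix a small $\varepsilon_0$ and set $Z(\beta)=\int_0^{\varepsilon_0}\mathrm e^{-\beta\varepsilon}\,d\phi(\varepsilon)$. Up to normalisation, this is the numerator of the thermal rate in [3].

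**Theorem 4 (Truncation error).** *Let $b$ be admissible. For all large $N$, all $0<\varepsilon\le\varepsilon_0$ and all $\beta>0$,*

$$|f_N|\le C\mu_N^N,\tag{12}$$

$$\Big|\phi(\varepsilon)-\sum_{j<N}f_j\,\varepsilon^{n+j}\Big|\le C\varepsilon^n(\mu_N\varepsilon)^N,\tag{13}$$

$$\Big|Z(\beta)-\sum_{j<N}(n+j)!\,f_j\,\beta^{-n-j}\Big|\le C\,(n+N)!\,\mu_N^N\,\beta^{-n-N}.\tag{14}$$

*The bound (12) also holds for complex energies, with the uniformity stated in Theorem 2.*

*Proof.* The coefficient $f_N$ can be computed in prepared coordinates. For real energies this follows from the invariance of $\phi$. It is a polynomial identity in the Taylor coefficients, so it extends to complex energies.

Let $g=g^{(M)}$. By (9), on $|t|\le\mu_M^{-1/2}$ we have $E_g(tw)=t^2(1+O(t))$, and $D_g(tw)$ is bounded. For large $M$, Rouché's theorem shows that $t(r,w)$ is holomorphic for $|r|\le(1-\delta)\mu_M^{-1/2}$. By (6), and after absorbing $\delta$ into $b$, the function $\phi_g(\varepsilon)/\varepsilon^n$ is holomorphic and uniformly bounded for $|\varepsilon|\le(1+\delta)/\mu_M$. Cauchy's inequality with $M=N+1$ gives (12).

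Now take $M=N$ and $\mu_N\varepsilon\le1$. Cauchy's inequality bounds the Taylor remainder of $\phi_g$ by the right side of (13). Lemma 1 and (10), with a slightly smaller $b$, give

$$|\phi-\phi_g|\le C\varepsilon^{n+1}(\mu_N\varepsilon)^{N-1}.$$

This proves (13) in that range.

If $\mu_N\varepsilon>1$, then (13) follows from $|\phi|\le C\varepsilon^n$ and from (12) with a smaller $b$, by summing a geometric series. This argument covers all $\varepsilon>0$ if $\phi$ is continued as a constant beyond $\varepsilon_0$. With that continuation, $Z=\beta\int_0^\infty\mathrm e^{-\beta\varepsilon}\phi\,d\varepsilon$, and (14) follows by integration. ∎

Choosing $\mu_N\varepsilon\approx1/\mathrm e$ gives the table of Section 1. For $m=\infty$ and $a>0$, take $N\sim\log(1/\varepsilon)/(\mathrm eb\varepsilon)$ in (13) and $N^2\sim\beta\log\beta/(2\mathrm eb)$ in (14). Letting $b\downarrow b_*$, the errors of the flux and of $Z$ are at most

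$$\exp\Big(-(1-o(1))\frac{\lambda}{a}\,\frac{\log(1/\varepsilon)}{\varepsilon}\Big)\quad\text{and}\quad\exp\Big(-(1-o(1))\sqrt{\frac{2\lambda}{a}\,\beta\log\beta}\Big).$$

### 3.5 Implementation

To obtain $f_0,\dots,f_N$, one solves (4) through degree $N+1$, restricts $K$ and $E$ to the graph, and evaluates the Gaussian moments in (5). The density $D_g$ is the Pfaffian of the restricted matrix. Prepared coordinates enter only in the proofs and in Theorem 3. The formula (1) uses instead the normal form through degree $2N+2$.

As an example, take two bath modes of unit mass with irrational $\omega_1/\omega_2$. Suppose that the only anharmonic term below degree five is $\eta\,q_1^2q_2^2$, in the physical positions. Then $A_{12}=\eta/(\omega_1\omega_2)$ and $A_{11}=A_{22}=0$. Hence $a=|\eta|/(\omega_1\omega_2(\omega_1+\omega_2))$, whatever the higher terms are.

## 4. Optimality of the growth rates

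### 4.1 An integrable bath coupled to the reaction mode

Let $V(u)$ be a real homogeneous polynomial of degree $\ell\in\{3,4\}$ with $\{V,h\}=0$. Consider the canonical system

$$H_\tau=\lambda v_1v_2+h+V+\tau\,(v_1P+v_2Q).\tag{15}$$

Here $P$ and $Q$ lie in the Banach space $\mathcal P$ of real series $O(|u|^4)$ whose coefficients are absolutely summable at an arbitrary fixed radius.

Put $L=\{\cdot,h+V\}$. The centre manifold of (15) is given by

$$g_+=-\tau(\lambda-L)^{-1}Q+O(\tau^2),\qquad g_-=-\tau(\lambda+L)^{-1}P+O(\tau^2).$$

We insert this into (5), with $D_g=1+\{g_+,g_-\}$. Integration by parts replaces $\{g_+,g_-\}$ by $-\beta g_+Lg_-$. The second-order part of (5) is thus

$$-\beta\int\mathrm e^{-\beta(h+V)}\big[g_+\big((\lambda+L)g_-+\tau P\big)+\tau g_-Q\big]\,du .$$

The term multiplying $g_+$ vanishes to this order, and $L$ is antisymmetric. So the coefficient $c_N[P,Q]$ of $\tau^2$ in $f_N(H_\tau)$ satisfies

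$$\sum_N(n+N)!\,c_N[P,Q]\,\beta^{-n-N}=\beta\int\mathrm e^{-\beta(h+V)}P\,(\lambda-L)^{-1}Q\,du\tag{16}$$

as formal series. Let $c_N^*$ be the norm of the bilinear form $c_N$ on $\mathcal P$. For $k\in\mathbb Z^n$, write $W_k=z^{k^+}\bar z^{k^-}$, where $k^\pm$ are the positive and negative parts of $k$.

**Lemma 2 (Growth in the model).**

1. *If $m\ge5$, $V=\frac12J\cdot AJ$ and $a>0$, then $\limsup(c_N^*)^{1/N}/\gamma_N\ge a/(\mathrm e\lambda)$.*
2. *If $m\in\{3,4\}$ and $V=W_k+W_{-k}$, with $|k|=m$ and $k\cdot\omega=0$, then $\limsup(c_N^*)^{1/N}/\gamma_N>0$.*

*Proof.* Assume that $c_N^*\le C(b'\gamma_N)^N$ for all $N$, with $b'>0$. We derive a lower bound on $b'$. Complex $P$ and $Q$ are allowed by bilinearity, at the cost of a factor four.

**Removal of the factor $\mathrm e^{-\beta V}$.** In both cases we will choose a homogeneous $Q$ of degree $d_0$ with

$$(\lambda-L)^{-1}Q=\sum_{l\ge0}Q_l,\qquad\deg Q_l=d_0+l(\ell-2).$$

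Write $\langle F\rangle=\int_SF\,d\sigma$. For $F$ homogeneous of degree $D$,

$$\int\mathrm e^{-\beta h}F\,du=\tfrac12\,\Gamma(n+D/2)\,\beta^{-n-D/2}\langle F\rangle .$$

For any integer $\bar p\ge0$ we have

$$\mathrm e^{-x}\sum_{j\le\bar p}\frac{x^j}{j!}=1+\sum_{p>\bar p}\alpha_px^p,\qquad|\alpha_p|\le\frac{2^p}{p!}.$$

Apply (16) to $P=V^j\bar Q$, multiply by $\beta^j/j!$, and sum over $j\le\bar p$. For even $l$ and $N=d_0-1+l(\ell-2)/2$, the coefficient of $\beta^{-n-N}$ gives

$$\sum_{j\le\bar p}\frac{(n+N+j)!}{j!}\,c_{N+j}[V^j\bar Q,Q]=\frac{(n+N)!}2\langle\bar QQ_l\rangle+\frac12\sum_{\bar p<p\le l}\alpha_p\,(n+N+p)!\,\langle V^p\bar QQ_{l-p}\rangle .$$

Our choices will satisfy $\|Q\|\le C^{d_0}$ and $\bar p\le N$. Since $l\le2N$, it follows that

$$|\langle\bar QQ_l\rangle|\le C^{d_0}\sum_{j\le\bar p}(CN)^jc^*_{N+j}+C\sum_{\bar p<p\le l}\frac{(CN)^p}{p!}\max_S|\bar QQ_{l-p}|.\tag{17}$$

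**Case 1.** Let $\kappa$ attain the maximum in the definition of $a$. Dirichlet's approximation theorem gives integers $t\to\infty$ and vectors $k\in\mathbb Z^n$ with $|k-t\kappa|\to0$. In particular $k\cdot\omega\to0$ and $k/|k|\to\kappa$. For $Q=W_k$ we have $d_0=|k|$ and

$$Q_l=\frac{(-ik\cdot AJ)^l}{(\lambda+ik\cdot\omega)^{l+1}}\,Q .$$

Take $l=2\lfloor\frac12|k|\log|k|\rfloor$, so that $|k|\sim N/\log N$. Put

$$\Theta=(a|k|/\lambda)^l=\mathrm e^{o(N)}\Big(\frac{aN}{\mathrm e\lambda\log N}\Big)^N .$$

The second equality uses $|k|^{|k|}=\mathrm e^{N+o(N)}$.

The function $|Q|^2(k\cdot AJ)^l$ is nonnegative, and $\max_S|k\cdot AJ|=(a+o(1))|k|$. For each $\delta>0$ there is a fixed open subset of $S$ on which all $J_i\ge c_\delta>0$ and, for large $k$, $|k\cdot AJ|\ge(1-\delta)a|k|$. Therefore

$$|\langle\bar QQ_l\rangle|=\mathrm e^{o(N)}\Theta,\qquad\max_S|\bar QQ_{l-p}|\le\mathrm e^{o(N)}\Theta\,(C/|k|)^p .$$

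Choose $\bar p=\lfloor\delta|k|\rfloor$ with $0<\delta<1$. Then $\bar p\log\bar p$ and $\bar p\log N$ both equal $\delta N+o(N)$. The last term in (17) is at most

$$\mathrm e^{o(N)}\Theta\sum_{p>\bar p}\frac{(C\log N)^p}{p!}\le\mathrm e^{-\delta N+o(N)}\Theta,$$

so it is negligible. The first term is at most $\mathrm e^{2\delta N+o(N)}(b'\gamma_N)^N$. Hence $a/(\mathrm e\lambda)\le\mathrm e^{2\delta}b'$, and $\delta$ is arbitrary.

**Case 2.** Choose $i$ with $k_i\ne0$, and take $Q=J_i^2$. With $L_V=\{\cdot,V\}$ we have $Q_l=\lambda^{-l-1}L_V^lQ$. The flow of $V$ is analytic for a short complex time, uniformly on $S$. Cauchy's inequality thus gives $\max_S|Q_l|\le C^{l+1}l!$.

For a lower bound, choose a complex point $u_0$ with $J(u_0)=k$ and $V(u_0)=0$. It exists because rescaling $(z_i,\bar z_i)$ to $(\zeta z_i,\bar z_i/\zeta)$ fixes $J$ and multiplies $W_{\pm k}$ by $\zeta^{\pm k_i}$. Along the flow of $V$ through $u_0$ we have $J=s(t)k$, where $s(0)=1$ and $\dot s=i(W_k-W_{-k})$. Hence

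$$\dot s^2=4W_kW_{-k}-V^2=4s^m\prod_{k_j\neq0}k_j^{|k_j|}.$$

So $s=(1-t/t_0)^{-2/(m-2)}$ for some complex $t_0\neq0$. It follows that $|L_V^rQ(u_0)|\ge|t_0|^{-r}r!$ for all $r$.

For homogeneous polynomials of degree $D$, the norm in $L^2(S)$ controls all coefficients up to a factor $C^D$. This follows by expanding in Legendre polynomials on a cube inside $\{h<1\}$. The flow of $V$ preserves $S$ and $\sigma$. For large even $l$ we therefore get

$$|\langle QQ_l\rangle|=\lambda^{-l-1}\big\langle(L_V^{l/2}Q)^2\big\rangle\ge c^l\,l!.$$

Here $N=3+l(m-2)/2$, so the right side is at least $(c'\gamma_N)^N$.

Since $(l-p)!\le l!\,(\mathrm e/l)^p$, the last term in (17) is at most $C^l\,l!/\bar p!$. Take $\bar p=\lfloor C_2l/\log l\rfloor$ with a large constant $C_2$. That term is then less than half of $c^ll!$. For $b'\le1$, the first term is at most $(C_3b'\gamma_N)^N$ for large $N$, with $C_3$ independent of $b'$. Hence $b'\ge\min(1,c'/C_3)$. ∎

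### 4.2 Generic systems

Fix $K$ and $E_2$. Choose a complex ball $U$ about the origin on which the chart $\chi$ is bounded and holomorphic. Let $\mathcal E$ be the affine Banach space of real energies $E_2+O(|x|^3)$ that are bounded and holomorphic on $U$, with the supremum norm.

**Theorem 5 (Sharpness and generic divergence).**

1. *For every frequency vector there is an $E_*\in\mathcal E$ such that, on each real line through $E_*$, almost every energy satisfies $\limsup|f_N|^{1/N}/\gamma_N>0$.*
2. *If $m=\infty$, then (2) holds, with $a=a(E)>0$, on a residual subset of $\mathcal E$.*

*Proof.* We use two classical inequalities for a polynomial $p$ of degree at most $D$ [18]:

- *Remez:* if $\Sigma$ is a subset of positive measure of a bounded interval $I$, then $\max_I|p|\le C^D\sup_\Sigma|p|$, with $C$ depending only on $I$ and the measure of $\Sigma$.
- *Markov:* $\max|p'|\le D^2\max|p|$ on $[-1,1]$.

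**Part 1.** Let $p_N$ be polynomials of degree at most $2N$. Suppose that $|p_N|^{1/N}/\gamma_N\to0$ on a set of positive measure. By Egorov's theorem and Remez's inequality, the same holds uniformly on bounded intervals. By Markov's inequality it also holds for $p_N''(0)$.

Take the model of Lemma 2, with $A$ the identity if $m\ge5$. Choose the radius in $\mathcal P$ large enough to cover $\chi(U)$. By the uniform boundedness principle, there are $P,Q\in\mathcal P$ with

$$\limsup|c_N[P,Q]|^{1/N}/\gamma_N>0 .$$

The observation above, applied to $p_N(\tau)=f_N(H_\tau)$, gives a real $\tau$ for which $E_*=H_\tau\circ\chi$ has a positive upper limit. Applying it again to $f_N$ on any line through $E_*$ proves the claim.

**Part 2.** The matrix $A$ depends continuously on $E$, and it can be changed arbitrarily through the quartic terms. Thus $a>0$ on an open dense set. Theorem 4 gives "$\le$" in (2). The set where the inequality is strict is covered by the countably many closed sets

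$$\mathcal F_{b',C}=\Big\{E:\ \frac{a(E)}{\mathrm e\lambda}\ge b'+\frac1C,\quad|f_N(E)|\le C(b'\gamma_N)^N\ \text{for all }N\ge3\Big\},$$

with rational $b'>0$ and $C\in\mathbb N$. It suffices to show that none of them contains a ball. Suppose that one contains a ball about $E_1$. Let $A$ and $b_*$ belong to $E_1$, so that $b'<b_*$.

There is a Darboux chart $\chi_1$, bounded and holomorphic on $U$, that normalises $E_1$ through degree four. Indeed, each homogeneous generating function is a sum of multiples of powers of linear forms. The flows of such powers are polynomial, and their composition agrees with the required Lie transform to leading order. So $\chi_1$ can be taken to be $\chi$ followed by a polynomial symplectic map.

Use (15) with $V=\frac12J\cdot AJ$, and let the radius in $\mathcal P$ cover $\chi_1(U)$. For $\|P\|,\|Q\|\le1$ and $-1\le\tau\le1$, consider

$$E(t)=E_1+t\,(H_\tau\circ\chi_1-E_1),\qquad t\in\mathbb C,\quad|t|\le2 .$$

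These energies form a bounded set. In the chart $\chi_1$ they differ through degree four only by multiples of $(v_1v_2)^2$ and $v_1v_2J_i$, so they share the matrix $A$. For every $b>b_*$, Theorem 4 gives

$$|f_N(E(t))|\le C_b(b\gamma_N)^N\qquad(|t|\le2).$$

On a fixed real segment $|t|\le t_1<1$, the energy $E(t)$ lies in the ball, and there the bound holds with $b'$ in place of $b$.

Let $\vartheta>0$ be the harmonic measure of this segment at $t=1$, in the disc slit along it. It is independent of $N$, $b$, $P$, $Q$ and $\tau$. The maximum principle for the subharmonic function $\log|f_N(E(t))|$ yields

$$|f_N(H_\tau)|\le C(b''\gamma_N)^N,\qquad b''=(b')^{\vartheta}\,b^{1-\vartheta}.$$

For $b$ close to $b_*$ we have $b''<b_*$. Markov's inequality in $\tau$ now gives $c_N^*\le CN^4(b''\gamma_N)^N$, which contradicts Lemma 2. ∎

Letting $\varepsilon\downarrow0$ in (13) recovers (12), and (12) was deduced from (8) with an arbitrarily small loss in $b$. For the generic systems of part 2, neither (8) nor (13) can therefore hold with any $b<a/(\mathrm e\lambda)$. Their flux does not extend analytically to $\varepsilon=0$.

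## 5. Conclusion and outlook

At a rank-1 saddle, Darboux coordinates adapted to the reaction can be constructed for degenerate and resonant bath frequencies, with an exponentially small remainder. The resulting flux series coincides with that of the Poincaré–Birkhoff procedure whenever the latter is defined. It can be evaluated in the original noncanonical variables and has a controlled truncation error. Its small divisors cancel, and yet it generically diverges once there are two bath modes. Without resonances, the rate of divergence is fixed by the unstable eigenvalue and the quartic twist alone.

The bath itself has not been reduced to action variables, which is in general impossible at a resonance and is not needed for the flux. For finite $m$ we have determined the optimal sequence $\gamma_N$ but not the optimal constant $b$. Zero eigenvalues are not covered. Theorem 5 also does not decide divergence for any particular variational ansatz, although Theorems 1–4 apply to every analytic one that meets the assumptions of Section 2.1.

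## Literature

[1] R. S. MacKay, Flux over a saddle, *Phys. Lett. A* **145** (1990) 425.

[2] H. Waalkens, R. Schubert and S. Wiggins, Wigner's dynamical transition state theory in phase space: classical and quantum, *Nonlinearity* **21** (2008) R1.

[3] A. Junginger, J. Main and G. Wunner, Construction of Darboux coordinates and Poincaré-Birkhoff normal forms in noncanonical Hamiltonian systems, arXiv:1409.0673.

[4] A. Goussev, R. Schubert, H. Waalkens and S. Wiggins, Quantum theory of reactive scattering in phase space, arXiv:1004.5017.

[5] J. Moser, On the generalization of a theorem of A. Liapounoff, *Comm. Pure Appl. Math.* **11** (1958) 257.

[6] R. Krikorian, On the divergence of Birkhoff normal forms, *Publ. Math. IHÉS* **135** (2022) 1.

[7] R. Pérez-Marco, Convergence or generic divergence of the Birkhoff normal form, *Ann. of Math.* **157** (2003) 557.

[8] B. Fayad, Lyapunov unstable elliptic equilibria, *J. Amer. Math. Soc.* **36** (2023) 81.

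[9] A. Giorgilli, A. Delshams, E. Fontich, L. Galgani and C. Simó, Effective stability for a Hamiltonian system near an elliptic equilibrium point, with an application to the restricted three body problem, *J. Differential Equations* **77** (1989) 167.

[10] C. Efthymiopoulos, A. Giorgilli and G. Contopoulos, Nonconvergence of formal integrals: II. Improved estimates for the optimal order of truncation, *J. Phys. A* **37** (2004) 10831.

[11] R. L. Anderson, A. Delshams, M. Gidea and P. Roldan, Effective shadowing of transition maps for a Hamiltonian saddle-center-center equilibrium, arXiv:2610.16404.

[12] À. Jorba and J. Masdemont, Dynamics in the center manifold of the collinear points of the restricted three body problem, *Physica D* **132** (1999) 189.

[13] M. Lin, A coupling normal form for reversible center-center Hamiltonians with application to the restricted three-body problem, arXiv:2610.25355.

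[14] G. Iooss and E. Lombardi, Approximate invariant manifolds up to exponentially small terms, *J. Differential Equations* **248** (2010) 1410.

[15] R. S. MacKay, A variational principle for invariant odd-dimensional submanifolds of an energy surface for Hamiltonian systems, *Nonlinearity* **4** (1991) 155.

[16] A. Kelley, The stable, center-stable, center, center-unstable, unstable manifolds, *J. Differential Equations* **3** (1967) 546.

[17] J. Moser, On the volume elements on a manifold, *Trans. Amer. Math. Soc.* **120** (1965) 286.

[18] P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities*, Springer, 1995.
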